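\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KP}{\operatorname{KP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Kumjian-Pask algebras of arbitrary higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis of finite alignment from the uniqueness and simplicity theorems of Clark and Pangalela. For every higher-rank graph there is exactly one algebra, generated by a family satisfying the basic Kumjian-Pask relations, for which the graded uniqueness theorem holds. We prove a uniqueness theorem for this algebra that requires no hypothesis on the graph, deduce the Cuntz-Krieger uniqueness theorem and its converse, and characterise simplicity and basic simplicity. The groupoid model, in contrast, does not extend. The Steinberg algebra of the boundary groupoid of an aperiodic one-vertex $2$-graph can fail to be simple in any prescribed set of prime characteristics, and there is a $2$-graph whose Kumjian-Pask algebra is not a Steinberg algebra at all.
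\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP00} associated $C^*$-algebras to row-finite higher-rank graphs with no sources, and Raeburn, Sims and Yeend \cite{RSY04} carried the theory to finitely aligned graphs. The algebraic theory took the same route, through \cite{ACaHR13} and \cite{CFaH14} to the paper \cite{CP} of Clark and Pangalela. For a finitely aligned $k$-graph $\Lambda$ and a commutative ring $R$, they define an algebra $\KP_R(\Lambda)$ and identify it with a Steinberg algebra \cite[Proposition~5.4]{CP}. They prove graded and Cuntz-Krieger uniqueness theorems for it \cite[Theorems~4.1 and~8.1]{CP}, and determine when it is basically simple or simple \cite[Theorems~9.3 and~9.4]{CP}.

Without finite alignment, one of the defining relations in \cite{CP} involves an infinite sum. Spielberg \cite{Sp14,Sp20} constructs an ample, possibly non-Hausdorff, boundary groupoid $\G_\Lambda$ for every $k$-graph, and indeed for every left cancellative small category. Jones \cite{J} constructs Hausdorff groupoids from the finitely aligned part of a $k$-graph. However, the uniqueness and simplicity theorems that we know of with hypotheses stated in terms of a $k$-graph all assume finite alignment. This includes the recent $C^*$-algebraic theorem \cite[Theorem~5.1]{Sta}. In this paper we determine which of the results of \cite{CP} listed above hold for all $k$-graphs: the uniqueness and simplicity theorems do, and the Steinberg algebra model does not.

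In Section~\ref{sec-families} we define $\KP_R(\Lambda)$ for an arbitrary $k$-graph. In Section~\ref{sec-graded} we prove the graded uniqueness theorem, and show that no other definition would make it true (Theorem~\ref{forced}). In particular, our algebra is that of \cite{CP} when $\Lambda$ is finitely aligned.

In Section~\ref{sec-CK} we attach a subgroup $P_v$ of $\Z^k$ to each vertex $v$. We prove that a homomorphism is injective on $\KP_R(\Lambda)$ if and only if it is injective on each group algebra $R[P_v]$ (Theorem~\ref{general}). This needs neither finite alignment nor aperiodicity. It extends the reduction theorem for Leavitt path algebras \cite[Theorem~2.2.11]{AAS17}, and is in the spirit of the generalised uniqueness theorems of \cite{CGN17,CEP18,Sta}, which test injectivity on the cycline subalgebra or on subalgebras defined by isotropy. We also show that the Cuntz-Krieger uniqueness theorem holds precisely for the aperiodic graphs (Theorem~\ref{CK}). In Section~\ref{sec-simple} we characterise basic simplicity and simplicity (Theorem~\ref{simplicity}). Here cofinality must be phrased using zigzags, and Example~\ref{ex-cofinal} shows that the usual definitions would make the theorem false.

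In Section~\ref{sec-Steinberg} we identify $\KP_R(\Lambda)$ with the quotient of the Steinberg algebra $A_R(\G_\Lambda)$ by its singular ideal. We then show that both uniqueness theorems and the simplicity theorem fail for $A_R(\G_\Lambda)$ itself, already for $2$-graphs with one vertex (Theorem~\ref{characteristic}). Finally, in Section~\ref{sec-nogo}, we show that changing the groupoid does not help. For a certain $2$-graph, no algebra generated by a family of the required kind both satisfies a uniqueness theorem and is a Steinberg algebra (Theorem~\ref{nogo}).

The idea of dividing out a singular ideal is due to Nekrashevych \cite{N16} and to Clark, Exel, Pardo, Sims and Starling \cite{CEPSS19}. The closest earlier work is that of Steinberg and Szak\'acs \cite{SS21}. They describe the singular ideal of an inverse semigroup algebra by an annihilation condition, on which our relation (KP4$'$) is modelled, and they prove uniqueness and simplicity theorems for the quotient. Over a field, the sufficiency of aperiodicity in Theorem~\ref{CK}, and Theorem~\ref{simplicity}(b), could also be obtained by translating the hypotheses of their theorems. Our proofs are direct and work over any ring. The use of permutation modules in Theorem~\ref{characteristic} is adapted from their self-similar actions on infinite alphabets; what is new there is that the phenomenon occurs for $2$-graphs.

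\section{Background}

Throughout, $R$ is a commutative ring with $1\neq0$, and $\Lambda$ is an arbitrary $k$-graph unless we say otherwise.

\subsection{Higher-rank graphs}
A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that a path $\lambda$ with $d(\lambda)=m+n$ factors in exactly one way as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. It follows that $\Lambda$ is left and right cancellative. We write $\Lambda^0$ for the set of vertices, and $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. A $2$-graph can be specified by giving its edges of degrees $(1,0)$ and $(0,1)$, together with any range- and source-preserving bijection between the two kinds of bicoloured paths of length two \cite{KP00,HRSW13}.

The elements of $\lambda\Lambda$ are the \emph{extensions} of $\lambda$. We write $\lambda\perp\mu$, and call the paths \emph{orthogonal}, if they have no common extension. Distinct paths of the same degree are orthogonal. A set $E\subseteq v\Lambda$ is \emph{exhaustive} if no path in $v\Lambda$ is orthogonal to every member of $E$.

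A set of paths is \emph{dense} if it contains an extension of every path. We say that a statement holds \emph{for deep $\lambda$} if it holds on a dense set that is closed under taking extensions. If each of finitely many statements holds for deep $\lambda$, then so does their conjunction.

\subsection{Zigzags}
A \emph{word} is a nonempty finite string in the letters $\lambda$ and $\lambda^*$ ($\lambda\in\Lambda$), where $v^*=v$ for $v\in\Lambda^0$. Let $\varphi_\lambda:s(\lambda)\Lambda\to\lambda\Lambda$ be the bijection $\mu\mapsto\lambda\mu$, and let $\varphi_{\lambda^*}$ be its inverse. Composing these gives a partial bijection $\varphi_\zeta$ of $\Lambda$ for each word $\zeta$. These are the \emph{zigzag maps} of \cite{Sp14}. We write $\zeta^*$ for the word obtained by reversing $\zeta$ and starring each letter, and we extend $d$ additively to words, with $d(\lambda^*)=-d(\lambda)$. If $\lambda\in\dom\varphi_\zeta$ and $\tau\in s(\lambda)\Lambda$, then
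\[
\varphi_\zeta(\lambda\tau)=\varphi_\zeta(\lambda)\tau,\qquad d(\varphi_\zeta(\lambda))=d(\lambda)+d(\zeta).
\]

\subsection{Aperiodicity and cofinality}
As in \cite{CKSS14}, we compare paths by their behaviour under extension. We write $\alpha\sim\beta$, and call the paths \emph{equivalent}, if $s(\alpha)=s(\beta)$ and $\alpha\tau\not\perp\beta\tau$ for all $\tau\in s(\alpha)\Lambda$. In that case $\alpha\tau\sim\beta\tau$ for all such $\tau$. Distinct equivalent paths have different degrees.

\begin{definition}
The graph $\Lambda$ is \emph{aperiodic} if $\alpha\sim\beta$ implies $\alpha=\beta$.

For vertices $v,w$, write $w\preceq v$ if there are finitely many zigzag maps, with domains in $w\Lambda$ and ranges in $v\Lambda$, such that the union of the domains is exhaustive in $w\Lambda$. The graph is \emph{cofinal} if $w\preceq v$ for all $v,w\in\Lambda^0$.
\end{definition}

\begin{remark}
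This definition of aperiodicity is that of Lewin and Sims \cite{LS10}. If $\Lambda$ is finitely aligned, each zigzag map is a finite union of maps $\varphi_{\gamma\delta^*}$ \cite[Lemma~3.3]{Sp14}. Then $w\preceq v$ says that some finite exhaustive $E\subseteq w\Lambda$ has $v\Lambda s(\delta)\neq\emptyset$ for all $\delta\in E$, which is the cofinality condition of \cite{LS10}. For finitely aligned graphs, both conditions are equivalent to the boundary-path conditions used in \cite{CP}; see \cite{LS10,Sh12}.
\end{remark}

\section{Kumjian-Pask $\Lambda$-families}\label{sec-families}

\begin{definition}
A \emph{$\Lambda$-family} in an $R$-algebra is a collection $\{S_\lambda,S_{\lambda^*}:\lambda\in\Lambda\}$ such that:
\begin{enumerate}
\item[(KP1)] the $S_v$, for $v\in\Lambda^0$, are mutually orthogonal idempotents;
\item[(KP2)] $S_\lambda S_\mu=S_{\lambda\mu}$ and $S_{\mu^*}S_{\lambda^*}=S_{(\lambda\mu)^*}$ whenever $s(\lambda)=r(\mu)$;
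\item[(KP3$'$)] $S_{\lambda^*}S_\lambda=S_{s(\lambda)}$, and $S_{\lambda^*}S_\mu=0$ whenever $\lambda\perp\mu$.
\end{enumerate}
We also consider the following additional condition:
\begin{enumerate}
\item[(KP4$'$)] if $a$ lies in the algebra generated by the family, and $aS_\lambda=0$ for a dense set of paths $\lambda$, then $a=0$.
\end{enumerate}
For a word $\zeta$, we write $S_\zeta$ for the corresponding product.
\end{definition}

Every Kumjian-Pask family in the sense of \cite{CP} is a $\Lambda$-family \cite[Remark~3.2(iv)]{CP}.

\begin{theorem}\label{universal}
There is an $R$-algebra $\KP_R(\Lambda)$, generated by a $\Lambda$-family $\{s_\lambda,s_{\lambda^*}\}$ satisfying \textup{(KP4$'$)}, with the following properties.
\begin{enumerate}
\item[(a)] For each $\Lambda$-family $S$ satisfying \textup{(KP4$'$)}, there is a unique homomorphism on $\KP_R(\Lambda)$ that sends $s_\zeta$ to $S_\zeta$ for all words $\zeta$.
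\item[(b)] The elements $s_\lambda$, $\lambda\in\Lambda$, are linearly independent over $R$.
\item[(c)] The algebra $\KP_R(\Lambda)$ is $\Z^k$-graded, and $s_\zeta$ has degree $d(\zeta)$.
\end{enumerate}
\end{theorem}

The elements $S_\lambda S_{\mu^*}$ need no longer span the algebra generated by a family, and the next lemma is our substitute. Say that $\lambda$ \emph{resolves} a word $\zeta$ if either $\lambda\in\dom\varphi_\zeta$, or else $\lambda\Lambda\cap\dom\varphi_\zeta=\emptyset$ and $S_\zeta S_\lambda=0$ for every $\Lambda$-family $S$.

\begin{lemma}\label{resolve}
Let $\zeta$ be a word. If $\lambda\in\dom\varphi_\zeta$, then $S_\zeta S_\lambda=S_{\varphi_\zeta(\lambda)}$ for every $\Lambda$-family $S$. Deep paths resolve $\zeta$.
\end{lemma}

\begin{proof}
The first assertion holds for a single letter by (KP2) and (KP3$'$), and follows in general by induction.

The set of paths resolving $\zeta$ is closed under extension, so we need only show that it is dense. Every path resolves a letter $\alpha\in\Lambda$. Every path is either orthogonal to $\alpha$ or has an extension in $\alpha\Lambda$, which deals with the letter $\alpha^*$. Now let $\zeta=\eta\xi$, where $\xi$ is a letter. Extend a given path to a path $\lambda$ that resolves $\xi$. If $\lambda\notin\dom\varphi_\xi$, then $\lambda$ resolves $\zeta$. Otherwise, by induction, some $\varphi_\xi(\lambda)\tau$ resolves $\eta$, and then $\lambda\tau$ resolves $\zeta$.
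\end{proof}

Let $W$ be the $R$-algebra with generators $t_\lambda,t_{\lambda^*}$ and relations (KP1), (KP2) and (KP3$'$). These relations are homogeneous, so $W$ is $\Z^k$-graded. The maps $\varphi_\lambda$ and $\varphi_{\lambda^*}$, extended by zero, give a $\Lambda$-family of operators on the free $R$-module with basis $\Lambda$. Applying these operators to vertices shows that the $t_\mu$, $\mu\in\Lambda$, are linearly independent.

Let $a\in W$. By Lemma~\ref{resolve}, for deep $\lambda$ we can write
\begin{equation}\label{expansion}
at_\lambda=\sum_{i=1}^n r_it_{\mu_i},
\end{equation}
where $n\geq0$, the $r_i\in R$ are nonzero, and the $\mu_i$ are distinct paths with source $s(\lambda)$. By right cancellation, $at_{\lambda\tau}=\sum_ir_it_{\mu_i\tau}$ is again an expansion of this form. Put
\[
N:=\{a\in W:at_\lambda=0\text{ for deep }\lambda\}.
\]
Since $\{\lambda:at_\lambda=0\}$ is closed under extension, $a\in N$ as soon as this set is dense.

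\begin{proof}[Proof of Theorem~\ref{universal}]
Clearly $N$ is a left ideal. It is graded because each $t_\lambda$ is homogeneous. Let $a\in N$ and let $\zeta$ be a word. Any path has an extension $\lambda$ such that $t_\zeta t_\lambda$ is $0$ or some $t_\mu$. In the second case choose $\tau$ with $at_{\mu\tau}=0$; then $at_\zeta t_{\lambda\tau}=0$. Hence $at_\zeta\in N$, and $N$ is a two-sided ideal. Define $\KP_R(\Lambda):=W/N$, and let $s_\zeta$ be the image of $t_\zeta$. This gives (c). A family satisfying (KP4$'$) annihilates $N$, which gives (a).

For (b), suppose that $\sum_ir_it_{\mu_i}\in N$, with the $\mu_i$ distinct. For each vertex $v$, there is $\lambda\in v\Lambda$ with $\sum_{s(\mu_i)=v}r_it_{\mu_i\lambda}=0$. The paths $\mu_i\lambda$ are distinct, so all the $r_i$ vanish.

Finally, suppose that $a\in W$ and $(a+N)s_\lambda=0$ for a dense set of $\lambda$. Then for deep $\lambda$ we have both $at_\lambda\in N$ and \eqref{expansion}. By (b), $n=0$ in \eqref{expansion}. Thus $a\in N$, and $s$ satisfies (KP4$'$).
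\end{proof}

\begin{remark}
The relations of $\KP_R(\Lambda)$ can be read off from the graph. We have $\sum_jr_js_{\zeta_j}=0$ if and only if, for deep $\lambda$, the formal sum $\sum_jr_j\varphi_{\zeta_j}(\lambda)$ vanishes when undefined terms are omitted.
\end{remark}

\section{The graded uniqueness theorem}\label{sec-graded}

\begin{theorem}[The graded uniqueness theorem]\label{graded}
Let $\Lambda$ be any $k$-graph. A $\Z^k$-graded homomorphism $\pi$ on $\KP_R(\Lambda)$ is injective provided that $\pi(rs_v)\neq0$ for all $r\in R\setminus\{0\}$ and $v\in\Lambda^0$.
\end{theorem}

The next theorem shows that this property determines the algebra. We call a $\Lambda$-family $S$ \emph{graded} if the algebra it generates has a $\Z^k$-grading in which each $S_\zeta$ has degree $d(\zeta)$.

\begin{theorem}\label{forced}
Let $A$ be generated by a $\Lambda$-family $S$ such that $rS_v\neq0$ for all $r\neq0$ and $v\in\Lambda^0$. Suppose that $S$ is graded, or that $\Lambda$ is aperiodic. Then there is a surjective homomorphism $q_S:A\to\KP_R(\Lambda)$ with $q_S(S_\zeta)=s_\zeta$, and
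\[
\ker q_S=\{a\in A:aS_\lambda=0\text{ for deep }\lambda\}.
\]
Consequently, $q_S$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is graded, and every nonzero graded ideal of $A$ contains some $rS_v$ with $r\neq0$;
\item[(b)] $\Lambda$ is aperiodic, and every nonzero ideal of $A$ contains some $rS_v$ with $r\neq0$.
\end{enumerate}
\end{theorem}

Both theorems rest on one lemma.

\begin{lemma}\label{reduction}
Let $a\in W\setminus N$. There is a path $\lambda$ for which \eqref{expansion} holds with $n\geq1$ and with any two of the $\mu_i$ either orthogonal or equivalent. If $a$ is homogeneous, or if $\Lambda$ is aperiodic, then $t_{\mu_1^*}at_\lambda=r_1t_{s(\lambda)}$.
\end{lemma}

\begin{proof}
Since $a\notin N$, there is a path none of whose extensions $\lambda$ satisfies $at_\lambda=0$. Choose such an extension for which \eqref{expansion} holds; then $n\geq1$. If $\mu_i$ and $\mu_j$ are neither orthogonal nor equivalent, choose $\tau$ with $\mu_i\tau\perp\mu_j\tau$, and replace $\lambda$ by $\lambda\tau$. This preserves the pairs that were already orthogonal or equivalent, so finitely many such steps prove the first assertion.

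If $a$ is homogeneous, then all the $\mu_i$ have the same degree. Under either hypothesis, therefore, distinct $\mu_i$ are inequivalent and hence orthogonal. Now apply (KP3$'$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
If $\ker\pi\neq0$, it contains a nonzero homogeneous element. Lift this to a homogeneous element of $W\setminus N$. Lemma~\ref{reduction} then gives $r_1s_{s(\lambda)}\in\ker\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forced}]
Let $J$ be the kernel of the canonical map $W\to A$. It contains no $rt_v$ with $r\neq0$, and it is graded if $S$ is. By Lemma~\ref{reduction}, $J\subseteq N$. Thus $q_S$ exists, and its kernel is the image of $N$. This image is contained in the displayed set, and the reverse inclusion follows from (KP4$'$) in $\KP_R(\Lambda)$. The kernel is graded when $S$ is, and it contains no $rS_v$ with $r\neq0$ by Theorem~\ref{universal}(b). This proves the last assertion.
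\end{proof}

\begin{corollary}
If $\Lambda$ is finitely aligned, then $\KP_R(\Lambda)$ is canonically isomorphic to the Kumjian-Pask algebra of \cite{CP}.
\end{corollary}

\begin{proof}
By \cite[Theorem~3.7]{CP}, that algebra is generated by a graded $\Lambda$-family $S$ with $rS_v\neq0$ for $r\neq0$. By \cite[Theorem~4.1]{CP}, it satisfies condition (a) of Theorem~\ref{forced}.
\end{proof}

\section{The Cuntz-Krieger uniqueness theorem}\label{sec-CK}

\begin{theorem}[The Cuntz-Krieger uniqueness theorem]\label{CK}
For any $k$-graph $\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is aperiodic;
\item[(b)] every homomorphism $\pi$ on $\KP_R(\Lambda)$ with $\pi(rs_v)\neq0$ for all $r\in R\setminus\{0\}$ and $v\in\Lambda^0$ is injective.
\end{enumerate}
\end{theorem}

We deduce that (a) implies (b) from a result with no hypothesis on $\Lambda$. For $v\in\Lambda^0$, let $P_v$ be the subgroup of $\Z^k$ generated by
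\[
\{d(\alpha)-d(\beta):\alpha,\beta\in\Lambda v,\ \alpha\sim\beta\}.
\]
We write $\{z^n:n\in P_v\}$ for the standard basis of the group algebra $R[P_v]$, which is a Laurent polynomial ring in at most $k$ variables.

\begin{theorem}\label{general}
For each vertex $v$ there is an injective unital homomorphism $\iota_v:R[P_v]\to s_v\KP_R(\Lambda)s_v$ such that
\[
\iota_v(z^{d(\alpha)-d(\beta)})=s_{\beta^*}s_\alpha\qquad\text{whenever }\alpha\sim\beta\text{ in }\Lambda v.
\]
For each nonzero $a\in\KP_R(\Lambda)$ there are a vertex $v$ and paths $\lambda,\mu\in\Lambda v$ such that $s_{\mu^*}as_\lambda$ is a nonzero element of $\iota_v(R[P_v])$. In particular, a homomorphism $\pi$ on $\KP_R(\Lambda)$ is injective if and only if $\pi\circ\iota_v$ is injective for all $v$.
\end{theorem}

Write $p_\lambda:=s_\lambda s_{\lambda^*}$.

\begin{lemma}\label{units}
Let $\alpha\sim\beta$ have source $v$. Then $u:=s_{\beta^*}s_\alpha$ is invertible in $s_v\KP_R(\Lambda)s_v$, with inverse $s_{\alpha^*}s_\beta$. It satisfies $s_\beta u=s_\alpha$, and it commutes with $p_\tau$ for all $\tau\in v\Lambda$.
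\end{lemma}

\begin{proof}
A path that is not orthogonal to $\alpha$ has an extension $\alpha\tau$. Since $\alpha\tau\not\perp\beta\tau$, it then has an extension in $\alpha\Lambda\cap\beta\Lambda$. The same holds with $\alpha$ and $\beta$ interchanged. So a deep $\lambda$ either extends both $\alpha$ and $\beta$ or is orthogonal to both, and in either case $p_\alpha s_\lambda=p_\beta s_\lambda$. By (KP4$'$), $p_\alpha=p_\beta$. This gives the formula for the inverse, and also $s_\beta u=p_\beta s_\alpha=s_\alpha$. Since $\alpha\tau\sim\beta\tau$, we have
\[
up_\tau u^{-1}=s_{\beta^*}p_{\alpha\tau}s_\beta=s_{\beta^*}p_{\beta\tau}s_\beta=p_\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $U_v$ be the group generated by the units in Lemma~\ref{units}. Each $u\in U_v$ has the form $s_\zeta$, and commutes with $p_\tau$ for $\tau\in v\Lambda$. For deep $\lambda\in v\Lambda$, the element $us_\lambda$ is nonzero, so it equals $s_\mu$ for some $\mu\in v\Lambda$ with $d(\mu)=d(\lambda)+\deg u$. For every $\tau\in s(\lambda)\Lambda$ we have
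\[
s_{\mu\tau}=up_{\lambda\tau}s_{\lambda\tau}=p_{\lambda\tau}s_{\mu\tau},
\]
so $\mu\tau\not\perp\lambda\tau$. Thus, for deep $\lambda\in v\Lambda$,
\begin{equation}\label{unit-action}
us_\lambda=s_\mu,\quad\text{where }\mu\sim\lambda\text{ and }d(\mu)=d(\lambda)+\deg u.
\end{equation}
If $\deg u=0$, then $\mu=\lambda$, and (KP4$'$) gives $u=s_v$. Hence $\deg:U_v\to P_v$ is an isomorphism, and its inverse extends linearly to $\iota_v$. This map is injective, because distinct elements of $U_v$ have distinct degrees and $ru\neq0$ for $r\neq0$ and $u\in U_v$.

Now let $a\neq0$. Apply Lemma~\ref{reduction} to a lift of $a$, and put $v=s(\lambda)$. Then
\[
s_{\mu_1^*}as_\lambda=\sum_{\mu_i\sim\mu_1}r_is_{\mu_1^*}s_{\mu_i}
=\iota_v\Big(\sum_{\mu_i\sim\mu_1}r_iz^{d(\mu_i)-d(\mu_1)}\Big).
\]
The coefficient of $z^0$ is $r_1\neq0$, so this element is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CK}]
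If $\Lambda$ is aperiodic, then every $P_v$ is trivial, and (b) follows from Theorem~\ref{general}.

Conversely, suppose that $\alpha\sim\beta$ and $\alpha\neq\beta$. Let $I$ be the ideal generated by the nonzero element $s_\alpha-s_\beta$. It is enough to show that $rs_v\in I$ implies $r=0$. By Theorem~\ref{universal}(b), there is a linear functional $\varepsilon$ on $\operatorname{span}\{s_\mu:\mu\in\Lambda\}$ with $\varepsilon(s_\mu)=1$ for all $\mu$.

The ideal $I$ is spanned by the elements $b=s_\eta(s_\alpha-s_\beta)s_\zeta$, where $\eta$ and $\zeta$ are words. Let $\lambda$ resolve $\zeta$, $\eta\alpha\zeta$ and $\eta\beta\zeta$. Then $bs_\lambda$ is either $0$ or of the form $s_\eta s_{\alpha\nu}-s_\eta s_{\beta\nu}$, where each of the two terms is $0$ or some $s_\mu$. By Lemma~\ref{units}, one term is obtained from the other by multiplying on the right by a unit of $s_{s(\nu)}\KP_R(\Lambda)s_{s(\nu)}$. So the two terms vanish together, and $\varepsilon(bs_\lambda)=0$.

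It follows that every $a\in I$ satisfies $\varepsilon(as_\lambda)=0$ for deep $\lambda$. Taking $a=rs_v$ and $\lambda\in v\Lambda$ gives $r=0$.
\end{proof}

\section{Basic simplicity and simplicity}\label{sec-simple}

Following \cite{T11,CP}, we call an ideal $I$ of $\KP_R(\Lambda)$ \emph{basic} if $s_v\in I$ whenever $rs_v\in I$ for some $r\neq0$. The algebra is \emph{basically simple} if it has no nonzero proper basic ideal.

\begin{theorem}\label{simplicity}
Let $\Lambda$ be any $k$-graph.
\begin{enumerate}
\item[(a)] $\KP_R(\Lambda)$ is basically simple if and only if $\Lambda$ is aperiodic and cofinal.
\item[(b)] $\KP_R(\Lambda)$ is simple if and only if $R$ is a field and $\Lambda$ is aperiodic and cofinal.
\end{enumerate}
\end{theorem}

Let $I_v$ denote the ideal generated by $s_v$.

\begin{lemma}\label{vertex-ideal}
Let $v,w\in\Lambda^0$ and $r\in R\setminus\{0\}$. Then
\[
w\preceq v\iff s_w\in I_v\iff rs_w\in I_v.
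\]
In particular, $I_v$ is basic and $\preceq$ is transitive.
\end{lemma}

\begin{proof}
Suppose that the words $\zeta_1,\dots,\zeta_n$ witness $w\preceq v$. Put $e_i=s_{\zeta_i^*}s_vs_{\zeta_i}\in I_v$. For deep $\lambda$, the element $e_is_\lambda$ is $s_\lambda$ if $\lambda\in\dom\varphi_{\zeta_i}$, and is $0$ otherwise. Also, a deep $\lambda\in w\Lambda$ lies in at least one of these domains. Thus $(s_w-e_1)\cdots(s_w-e_n)$ annihilates $s_\lambda$ for deep $\lambda$, and so it vanishes. Expanding the product gives $s_w\in I_v$, and hence $rs_w\in I_v$.

Now suppose that $rs_w\in I_v$. We can write $rs_w=\sum_jr_js_{\eta_j}s_{\zeta_j}$, where each word $\zeta_j$ begins with $v$ and ends with $w$. Each $\varphi_{\zeta_j}$ has domain in $w\Lambda$ and range in $v\Lambda$. If the union of these domains were not exhaustive, some $\lambda\in w\Lambda$ would resolve every $\zeta_j$ and lie in none of the domains. Then $rs_\lambda=0$, contrary to Theorem~\ref{universal}(b). So $w\preceq v$.
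\end{proof}

\begin{proof}[Proof of Theorem~\ref{simplicity}]
(a) Suppose that $\Lambda$ is aperiodic and cofinal, and let $I$ be a nonzero basic ideal. By Theorem~\ref{CK}, $I$ contains some $s_v$. By Lemma~\ref{vertex-ideal}, it contains every $s_w$, and so it is the whole algebra.

If $\Lambda$ is not aperiodic, Theorem~\ref{CK} gives a nonzero ideal that contains no $rs_v$ with $r\neq0$. Such an ideal is basic and proper. If $\Lambda$ is not cofinal, Lemma~\ref{vertex-ideal} shows that some $I_v$ is a nonzero proper basic ideal.

(b) Over a field all ideals are basic. In view of (a), it remains to show that $\KP_R(\Lambda)$ is not simple when $R$ has a nonzero proper ideal $M$. In that case Theorem~\ref{universal} gives a nonzero homomorphism $\KP_R(\Lambda)\to\KP_{R/M}(\Lambda)$, whose kernel contains $Ms_v\neq0$.
\end{proof}

\section{Steinberg algebras}\label{sec-Steinberg}

By an \emph{ample groupoid} we mean an \'etale groupoid $\G$ with Hausdorff unit space and a basis of compact open bisections; $\G$ itself need not be Hausdorff. Its \emph{Steinberg algebra} $A_R(\G)$ is the span of the characteristic functions $1_O$ of the compact open bisections. The product is convolution, so that $1_O1_{O'}=1_{OO'}$ \cite{St10}.

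We use the following description of the boundary groupoid of \cite{Sp20}. Let $\mathcal A$ be the ring of sets generated by the domains of the zigzag maps. Call $E\in\mathcal A$ \emph{null} if it contains no set $\lambda\Lambda$. For $E\in\mathcal A$ and deep $\lambda$, the set $\lambda\Lambda$ is either contained in $E$ or disjoint from it, so the null sets form an ideal. Let $\partial\Lambda$ be the Stone space of the quotient, and let $\widehat E$ be the compact open set determined by $E$. Every nonempty open set contains some $\widehat{\lambda\Lambda}$.

The zigzag maps induce partial homeomorphisms of $\partial\Lambda$. The groupoid $\G_\Lambda$ consists of the germs $[\varphi_\zeta,\omega]$ with $\omega\in\widehat{\dom\varphi_\zeta}$. Here $[\varphi_\zeta,\omega]=[\varphi_\eta,\omega]$ if and only if the two maps are defined and agree on some $E\in\mathcal A$ with $\omega\in\widehat E$.

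Let $[\zeta]$ be the compact open bisection of all germs of $\varphi_\zeta$, and put $T_\zeta=1_{[\zeta]}$. Then $T$ is a $\Lambda$-family that generates $A_R(\G_\Lambda)$, and $rT_v\neq0$ for $r\neq0$. It is graded, because words with a common germ have the same degree. So Theorem~\ref{forced} gives a graded surjection
\[
q:A_R(\G_\Lambda)\to\KP_R(\Lambda).
\]

\begin{proposition}\label{singular}
The kernel of $q$ is the singular ideal: it consists of the functions $f$ for which $\{\gamma:f(\gamma)\neq0\}$ has empty interior. In particular, $q$ is an isomorphism if $\G_\Lambda$ is Hausdorff.
\end{proposition}

\begin{proof}
For $\gamma'\in[\lambda]$ and $s(\gamma)=r(\gamma')$, we have $(fT_\lambda)(\gamma\gamma')=f(\gamma)$. If $q(f)\neq0$, then Lemma~\ref{reduction} gives $fT_\lambda=\sum_{i=1}^nr_iT_{\mu_i}$ with $n\geq1$. The bisections $[\mu_i]$ are disjoint by right cancellation, so $f$ takes the value $r_1$ on the nonempty open set $[\mu_1][\lambda]^{-1}$.

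Conversely, suppose that $f$ is nowhere zero on a nonempty open set $O$. Choose $\lambda$ with $\widehat{\lambda\Lambda}\subseteq s(O)$. Then $fT_{\lambda\tau}\neq0$ for all $\tau\in s(\lambda)\Lambda$, so $q(f)\neq0$ by Theorem~\ref{forced}.

If $\G_\Lambda$ is Hausdorff, then every $f$ is locally constant, and the last assertion follows.
\end{proof}

\begin{theorem}\label{characteristic}
Let $\mathcal P$ be any set of primes, or the set consisting of $0$ and all primes. There is an aperiodic $2$-graph $\Lambda$ with one vertex, which is therefore cofinal, such that for every field $K$,
\[
A_K(\G_\Lambda)\text{ is simple}\iff q\text{ is injective}\iff\operatorname{char}K\notin\mathcal P.
\]
\end{theorem}

So when $\operatorname{char}K\in\mathcal P$, the map $q$ violates both uniqueness theorems for $A_K(\G_\Lambda)$. By \cite[Theorems~A and~C]{SS21}, these sets $\mathcal P$ are the only ones that can occur for any ample groupoid.

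We first describe the graphs. Let $\Gamma_0$ be a countable group acting faithfully on a nonempty countable set $X_0$. Let $\Gamma=\Gamma_0\times\Z$ act on the first two coordinates of $X=X_0\times\Z\times\N$. Choose a surjection $x\mapsto g_x$ from $X$ onto $\Gamma$ that depends only on the third coordinate, so that $g_{gx}=g_x$ for $g\in\Gamma$. Let $\Lambda$ be the one-vertex $2$-graph with edges $e_x$ of degree $(1,0)$ and $f_x$ of degree $(0,1)$, for $x\in X$, subject to
\begin{equation}\label{rule}
e_xf_y=f_xe_{g_xy}.
\end{equation}

\begin{lemma}\label{one-vertex}
This $2$-graph is aperiodic. For a field $K$, the map $q$ is injective if and only if the permutation module $K[X_0]$ is a faithful $K[\Gamma_0]$-module.
\end{lemma}

\begin{proof}
\emph{Step 1: a normal form.} Let $D_j=\{\lambda:d(\lambda)_2\geq j\}$. By \eqref{rule}, the map $\theta_x:=\varphi_{f_x^*e_x}$ has domain $D_1$ and range $\{\lambda:d(\lambda)_1\geq1\}$, and
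\[
\theta_x(f_y\lambda)=e_{g_xy}\lambda.
\]
Put $\theta=\theta_o$, where $g_o=1$. For $g\in\Gamma$, define $\psi_g$ on $D_1$ by $\psi_g(f_y\lambda)=f_{gy}\lambda$. Then $\psi_{g_x}=\theta^{-1}\theta_x$, so every $\psi_g$ is a zigzag map. Both $\theta\psi_g$ and $\psi_g\theta$ send $f_yf_z\lambda$ to $f_{gy}e_{g_yz}\lambda$, so they agree on $D_2=\dom\psi_g\theta$.

Let $U$ and $V_g$ be the elements of $A_K(\G_\Lambda)$ corresponding to $\theta$ and $\psi_g$, and put $S_x=T_{f_x}$ and $S_x^*=T_{f_x^*}$. The complements of $D_1$, of $D_2$ and of the range of $\theta$ are null. Hence $U$ is invertible, and $g\mapsto V_g$ is a representation of $\Gamma$ that commutes with $U$. We extend it linearly to a map $c\mapsto V_c$ on $K[\Gamma]$.

Comparing zigzag maps gives $V_gS_x=S_{gx}$ and $T_{e_x}=US_x=S_xUV_{g_x}$. Therefore
\begin{equation}\label{commute}
U^nV_gS_x=S_{gx}U^nV_{g_x^n}\qquad(n\in\Z).
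\end{equation}
The adjoint relations follow by inversion in $\G_\Lambda$, and $S_x^*S_y=\delta_{x,y}$. So every nonzero $T_\zeta$ has the form
\begin{equation}\label{normal}
S_\rho U^nV_gS_\sigma^*,
\end{equation}
where $\rho$ and $\sigma$ are finite, possibly empty, strings over $X$. The element \eqref{normal} has degree $(n,|\rho|-|\sigma|-n)$.

\emph{Step 2: aperiodicity.} In this step we use the same symbols for the images under $q$. Let $\alpha\sim\beta$, and write the unit $u$ of Lemma~\ref{units} in the form \eqref{normal}. If $\sigma$ were nonempty, then $uS_y=0$ for some $y$, which is impossible. Likewise $\rho$ is empty, so $u=U^nV_g$. By \eqref{commute},
\[
uS_xS_y=S_{gx}S_{g_x^ny}\,u'
\]
for some invertible $u'$. Since $u$ commutes with $p_{f_xf_y}$, it follows that $gx=x$ and $g_x^ny=y$ for all $x$ and $y$. Choosing $g_x$ to generate the factor $\Z$ of $\Gamma$ gives $n=0$. So $u$ has degree $0$, and $\alpha=\beta$.

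\emph{Step 3: the faithful case.} A tensor product of faithful modules over a field is faithful. Hence $K[X_0]$ is faithful over $K[\Gamma_0]$ if and only if $K[X]$ is faithful over $K[\Gamma]$. Assume that this holds, and suppose that $a\in\ker q$ is nonzero and homogeneous. Write
\[
a=\sum_{(\rho,\sigma)\in F}S_\rho U^nV_{c_{\rho,\sigma}}S_\sigma^*,
\]
where $F$ is finite and nonempty, each $c_{\rho,\sigma}\in K[\Gamma]$ is nonzero, and $|\rho|-|\sigma|$ is constant on $F$. Pick $(\rho,\sigma)\in F$ with $|\sigma|$ minimal, and put $c=c_{\rho,\sigma}=\sum_gc_gg$.

The $\Gamma$-set $X$ consists of infinitely many copies of $X_0\times\Z$. So there is $x\in X$, occurring in none of the strings in $F$, such that $cx\neq0$ in $K[X]$. Then
\[
U^{-n}S_\rho^*\,a\,S_\sigma S_x=V_cS_x=\sum_gc_gS_{gx}.
\]
The left-hand side lies in $\ker q$, but by Theorem~\ref{universal}(b) the right-hand side does not. This contradiction shows that $q$ is injective.

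\emph{Step 4: the unfaithful case.} Suppose that $0\neq c\in K[\Gamma]$ annihilates $K[X]$. Then $V_cS_x=0$ for all $x$, so $V_c\in\ker q$ because $D_1$ is dense. We must show that $V_c\neq0$.

By \eqref{normal}, each nonzero $T_{\zeta^*\zeta}$ equals some $S_\sigma S_\sigma^*$, which is the characteristic function of a set $Z(\sigma)\subseteq\partial\Lambda$. So every compact open set is a Boolean combination of finitely many sets $Z(\sigma)$. The sets $Z(x)$, $x\in X$, are infinitely many disjoint nonempty open subsets of the compact space $\partial\Lambda$. Hence some point $\omega$ lies in none of them, and each compact open neighbourhood of $\omega$ contains $Z(x)$ for all but finitely many $x$.

If $[\psi_g,\omega]=[\psi_h,\omega]$, then $\psi_g$ and $\psi_h$ therefore agree at some path in $f_x\Lambda$ for all but finitely many $x$. Thus $gx=hx$ for all but finitely many $x$, and so $g=h$. It follows that $V_c([\psi_g,\omega])=c_g$ for every $g$. Hence $V_c\neq0$.
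\end{proof}

\begin{proof}[Proof of Theorem~\ref{characteristic}]
For the graphs above, $\KP_K(\Lambda)$ is simple by Lemma~\ref{one-vertex} and Theorem~\ref{simplicity}. So $A_K(\G_\Lambda)$ is simple exactly when $q$ is injective. It remains to choose $\Gamma_0$ and $X_0$.

If $0\in\mathcal P$, take $\Gamma_0=\Z^2=\langle g,h\rangle$ and $X_0=\Gamma_0/\langle g\rangle\sqcup\Gamma_0/\langle h\rangle$. The action is faithful, and $(1-g)(1-h)$ annihilates $K[X_0]$ for every $K$.

Otherwise, for each prime $p$ let $\Gamma_p=(\Z/p\Z)^2$ act on $X_p=\bigsqcup_L\Gamma_p/L$, where $L$ runs over the subgroups of order $p$. This action is faithful. In characteristic $p$, the sum of all the elements of $\Gamma_p$ annihilates $K[X_p]$. In other characteristics $K[\Gamma_p]$ is semisimple, and every character over $\overline K$ is trivial on some $L$; so $K[X_p]$ is faithful.

Fix a base point in each $X_p$. Let $\Gamma_0=\bigoplus_{p\in\mathcal P}\Gamma_p$, and let $X_0$ consist of the elements of $\prod_{p\in\mathcal P}X_p$ with all but finitely many coordinates equal to the base points. If $\operatorname{char}K=p\in\mathcal P$, then the sum over $\Gamma_p$ annihilates $K[X_0]$. If $\operatorname{char}K\notin\mathcal P$, then the group algebra of each finite product of the $\Gamma_p$ acts faithfully on the corresponding tensor product of the $K[X_p]$. Hence $K[X_0]$ is faithful.
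\end{proof}

\begin{remark}
The point $\omega$ in Step~4 is the only point outside all the $Z(x)$, so its isotropy group contains $\Gamma$. Taking $\Gamma_0$ to be a nonabelian free group gives a one-vertex $2$-graph whose boundary groupoid is not amenable. This cannot happen for finitely aligned graphs \cite{Y07}.
\end{remark}

\begin{example}\label{ex-cofinal}
Take one of the graphs \eqref{rule}, with vertex $v$, and adjoin two vertices $w$ and $t$. Add edges $e'_x$ and $f'_x$ from $v$ to $w$, an edge $e$ from $w$ to $t$, and an edge $f$ from $v$ to $t$. The letters $e$ and $f$ indicate the degrees as before, and the new rules are
\[
e'_xf_y=f'_xe_{g_xy},\qquad ef'_x=fe_x.
\]
The words $f^*e$ and $f^*$ show that $w\preceq v$ and $t\preceq v$, while $f'_x$ and $f$ show that $v\preceq w$ and $v\preceq t$. So the new graph $\Lambda$ is cofinal.

It is also aperiodic. Any equivalent pair extends to a pair $\alpha\sim\beta$ with source $v$. By \eqref{unit-action} there are then $\mu\sim\lambda$ in $v\Lambda$ with $d(\mu)-d(\lambda)=d(\alpha)-d(\beta)$. Since $v\Lambda$ is the original graph, $\mu=\lambda$, and hence $\alpha=\beta$. Thus $\KP_K(\Lambda)$ is simple for every field $K$.

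However, $v\Lambda w=\emptyset$. Also, no finite subset of $w\Lambda\setminus\{w\}$ is exhaustive, because it is orthogonal to $f'_y$ for all but finitely many $y$. In particular, $w$ is a boundary path in the sense of \cite{CP}. So $\Lambda$ satisfies neither the cofinality condition of \cite{CP} nor that of \cite{LS10}.
\end{example}

\section{A Kumjian-Pask algebra that is not a Steinberg algebra}\label{sec-nogo}

Theorem~\ref{characteristic} leaves open the possibility that some other groupoid models $\KP_R(\Lambda)$. We now rule this out, even if the isomorphism is allowed to ignore the generators and the grading.

\begin{theorem}\label{nogo}
There is an aperiodic $2$-graph $\Lambda$ such that, for every field $K$, the ring $\KP_K(\Lambda)$ is not isomorphic to the Steinberg algebra of any ample groupoid over any field. Consequently, no $K$-algebra generated by a $\Lambda$-family with nonzero vertex idempotents is both a Steinberg algebra over a field and satisfies condition \textup{(a)} or \textup{(b)} of Theorem~\ref{forced}.
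\end{theorem}

Let $\Z^2=\langle g,h\rangle$ act on $X=\Z^2/\langle g\rangle\sqcup\Z^2/\langle h\rangle$. The vertices of $\Lambda$ are $t,v_1,v_2,w$ and $w_1,w_2,\dots$. The edges, for $x\in X$, $\gamma\in\{1,g,h\}$ and $n\geq1$, are
\[
\begin{array}{ll}
\text{of degree }(1,0):& e_x\in v_2\Lambda w,\quad a_\gamma\in t\Lambda v_1,\quad c_n\in w_n\Lambda w;\\
\text{of degree }(0,1):& f_x\in v_1\Lambda w,\quad b_\gamma\in t\Lambda v_2.
\end{array}
\]
The factorisation rule is $a_\gamma f_x=b_\gamma e_{\gamma x}$. Paths with the same range and source have the same degree, so $\Lambda$ is aperiodic.

Let $B$ be the image of $K[\Z^2]$ in $\operatorname{End}(K[X])$. It is the subalgebra of $K[z^{\pm1}]\times K[z^{\pm1}]$ generated by $(1,z)^{\pm1}$ and $(z,1)^{\pm1}$. So $B$ is commutative and reduced, and it is not a domain. Its only idempotents are $0$ and $1$, because the two coordinates of each element agree at $z=1$.

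\begin{lemma}\label{quotient}
The algebra $A=\KP_K(\Lambda)$ has no identity element, and it has a minimal nonzero ideal $I$ with $A/I\cong M_5(B)$.
\end{lemma}

\begin{proof}
Each element of $A$ annihilates all but finitely many of the $s_{w_n}$, so $A$ has no identity.

The set $\Lambda w$ is dense. Its elements have no proper extensions, so they resolve every word. By (KP4$'$) and Theorem~\ref{universal}(b), $A$ therefore acts faithfully on the vector space with basis $\Lambda w$, with $s_\zeta$ acting as $\varphi_\zeta$. The elements $s_\lambda s_{\mu^*}$, for $\lambda,\mu\in\Lambda w$, are the matrix units for this basis. Their span $I$ is a simple ring, and it is an ideal because each $s_\zeta$ is a partial permutation matrix.

The set $\Lambda w$ consists of $w$, the $c_n$, and five copies of $X$, namely $\{f_x\}$, $\{e_x\}$ and the three sets $\{a_\gamma f_x\}$. The generators associated with $w$, $w_n$, $c_n$, $e_x$ and $f_x$ lie in $I$. Relative to the five copies of $X$, the operator $s_{a_\gamma}$ is a block matrix unit, and $s_{b_\gamma}$ is $\gamma^{-1}$ times a block matrix unit. These operators and their ghosts generate $M_5(B)$, which also contains $s_t$, $s_{v_1}$ and $s_{v_2}$. So $A=I+M_5(B)$. Every nonzero element of $B$ has infinite rank, so $I\cap M_5(B)=0$.
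\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Suppose that $A$ is isomorphic to $A_{K'}(\G)$ for a field $K'$ and an ample groupoid $\G$, and identify the two rings. Let $Y$ be the union of the compact open sets $V\subseteq\G^{(0)}$ with $1_V\in I$. Then $Y$ is open and invariant, and $1_V\in I$ for every compact open $V\subseteq Y$. Put $F=\G^{(0)}\setminus Y$.

Disjoint compact open neighbourhoods of points of $F$ give nonzero orthogonal idempotents in $A/I$. Since $M_5(B)$ embeds in $M_{10}(K(z))$, the set $F$ has at most ten points. If $Y$ were empty, then $\G^{(0)}$ would be finite and $A$ would have an identity. So $Y\neq\emptyset$. The functions $1_O$, where $O$ is a compact open bisection with $s(O)\subseteq Y$, span a nonzero ideal contained in $I$. By minimality they span $I$.

The groupoid $\G|_F$ is discrete, and restriction is a surjective homomorphism $A\to A_{K'}(\G|_F)$ that vanishes on $I$. We claim that its kernel is $I$. Let $f=\sum_ir_i1_{O_i}$ vanish on $\G|_F$. Choose disjoint compact open neighbourhoods $V_y$ of the points $y\in F$ so small that:
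\begin{itemize}
\item each $s(O_i)$ either contains $V_y$ or is disjoint from it;
\item $O_iV_y=O_jV_y$ whenever $O_i\cap O_j$ contains an arrow with source $y$.
\end{itemize}
Collecting terms according to their arrows with source $y$ gives $f1_{V_y}=0$. Hence $f=f-\sum_yf1_{V_y}$ is a combination of characteristic functions of bisections whose sources lie in $Y$. So $f\in I$, as claimed.

Thus $M_5(B)\cong A_{K'}(\G|_F)$. The latter is a finite product, over the orbits in $F$, of matrix rings over group algebras of isotropy groups. The centre $B$ has no nontrivial idempotents, so there is only one orbit. Hence $B$ is isomorphic to the centre of a group algebra $K'[H]$.

Suppose that $H$ has a nontrivial finite normal subgroup $L$. Then $\ell=\sum_{l\in L}l$ is central and nonzero, and $\ell^2=|L|\ell$. Since $B$ is reduced, $|L|\neq0$ in $K'$. But then $\ell/|L|$ is a nontrivial central idempotent, which is impossible.

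So $H$ has no such subgroup. Connell's theorem \cite{Co63} says that the group algebra of such a group over a field is prime. The centre of a prime ring is a domain, and $B$ is not a domain. This contradiction proves the first assertion, and the second follows from Theorem~\ref{forced}.
\end{proof}

\begin{remark}
The graph in Theorem~\ref{nogo} is not cofinal. We do not know whether every \emph{simple} Kumjian-Pask algebra is abstractly isomorphic to a Steinberg algebra.
\end{remark}

\end{document}
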